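\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}

\title{Flops and derived categories beyond quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper starts from a question of Kawamata in \cite{toricIII}.
His approach to the ``$K$ implies $D$ conjecture'' is to factor a $K$-equivalence into flops,
attach a smooth Deligne-Mumford stack to each intermediate model, and compare neighboring stacks.
For this to work outside toric geometry, the intermediate models must have quotient singularities.
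Accordingly he asked whether flops and flips preserve pairs of quotient type.

First we show that the answer is negative, and that no choice of factorization repairs the failure,
even for smooth Calabi-Yau fourfolds (Theorem~\ref{main}).
Next we construct semi-orthogonal decompositions and autoequivalences from contractions
with smooth exceptional loci, in any dimension, without using the flipped or flopped variety
(Theorem~\ref{functor}).
These results fall short of deciding whether flops between smooth varieties always induce
derived equivalences. The first one obstructs a method of proof and is not a counterexample
to that conjecture.

The precise statements follow; the terminology is fixed in \S 2.
For $n \ge 4$ put
\[
\mathcal{O}_n=\mathbf{C}[[p,q,z,w,s_0,\dots,s_{n-4}]]/(pq-z^2-s_0w^2).
\]

\begin{Thm}\label{main}
For every $n \ge 4$ there is a birational map $f: X \dashrightarrow X'$ between smooth projective
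$n$-folds with nef canonical divisors and Picard number $3$ which has the following property.
In every factorization
\[
X=X_0 \dashrightarrow X_1 \dashrightarrow \dots \dashrightarrow X_l=X'
\]
of $f$ into flops, crepant divisorial contractions and crepant divisorial extractions of
projective varieties, some $X_i$ has a point whose complete local ring is $\mathcal{O}_n$.
This $X_i$ is neither of quotient type nor toroidal, and $\mathcal{O}_n$ has no non-commutative
crepant resolution.

If $n$ is even, then $X$ and $X'$ can be taken to be Calabi-Yau manifolds.
\end{Thm}

\begin{Cor}\label{question}
There is a flop from a smooth Calabi-Yau fourfold to a variety which is not of quotient type.
\end{Cor}

Factorizations into flops do exist, by \cite{flop}.
The bound $n \ge 4$ is optimal, because flops of threefolds preserve smoothness
(Koll\'ar \cite{Kollar}).
The closest earlier result is by Fujino-Sato (\cite{FS}).
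With computer assistance they found smooth minimal fourfolds of general type and Picard number $9$
which are not connected by flops through smooth varieties.
Their fourfolds are connected through varieties with singularities of type $\frac12(1,1,1,1)$,
so they remain within the reach of stacks.
Their result allows any identification of the last model with $X'$,
whereas ours concerns the given map $f$, as in \cite{toricIII}.
We use the description of birational models as torus quotients of one affine variety, as in
Brown (\cite{Brown}) and Hu-Keel (\cite{HK}).

The second result needs no assumption on the other side of the contraction:

\begin{Thm}\label{functor}
Let $X$ be a smooth projective variety and let $i: E \to X$ be a smooth closed subvariety of
codimension $r \ge 1$ with normal bundle $N$.
Let $g: E \to W$ be a surjective morphism with connected fibers onto a normal projective variety,
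with general fiber $F$ of dimension $m \ge 1$.
Assume that $N^*$ is $g$-ample, and let
\[
\Phi=i_*Lg^*: \Perf(W) \to D^b(\coh(X)).
\]

(a) If $-K_X|_E$ is $g$-ample, then $\Phi$ is fully faithful.
If moreover $W$ is smooth, then $D^b(\coh(X))$ has a non-trivial semi-orthogonal decomposition
with $D^b(\coh(W))$ as a component.

(b) Assume that $W$ is smooth, that $\omega_X|_E \cong g^*L$ for a line bundle $L$, and that
$m \ge r$. Then either $(F,N|_F) \cong (\mathbf{P}^m,\Omega^1)$ with $m \ge 2$, or $\Phi$ is a
spherical functor, so that its twist is an autoequivalence of $D^b(\coh(X))$.
\end{Thm}

The morphism $g$ need not be flat, and $N$ need not split or be homogeneous on the fibers.
A conjecture recorded by Kawatani-Okawa (\cite{KO}) says that $D^b(\coh(X))$ is decomposable
whenever $K_X$ is not nef. Wu-Zhang (\cite{WZ}) proved it in dimension at most $4$, and in any
dimension when an extremal divisor is contracted to a point.
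Part (a) adds, in any dimension, the contractions with smooth exceptional locus, smooth center and
relatively ample conormal bundle.
For blowings up and standard flips it is due to Orlov and Bondal-Orlov (\cite{BO}).
Twists as in (b) were introduced by Horja (\cite{Horja}), who assumed a vanishing condition on the
exterior powers of $N$. We show that this vanishing follows from positivity.
The exception in (b) is the normal bundle of the Mukai flop.

\section{Preliminaries}

We work over $\mathbf{C}$ and follow \cite{toricIII}~\S 2.
The varieties $X_i$ in Theorem~\ref{main} are projective, $\mathbf{Q}$-factorial and KLT.
A {\em flop} is a $K$-equivalence $X_i \to W \leftarrow X_{i+1}$ given by two small extremal
contractions to a normal projective variety $W$; thus $\rho(X_i)=\rho(W)+1$.
A variety $X$ is of {\em quotient type} if there is a quasi-finite surjective morphism
$\pi: U \to X$ from a smooth scheme with $K_U=\pi^*K_X$.
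A {\em Calabi-Yau manifold} is a smooth projective variety with $K_X \sim 0$ and
$H^j(X,\mathcal{O}_X)=0$ for $0<j<\dim X$.

A {\em non-commutative crepant resolution} of a normal Gorenstein domain is the endomorphism ring of
a non-zero reflexive module which is maximal Cohen-Macaulay and has finite global dimension.
This notion is preserved by localization.

\begin{Lem}\label{ring}
A variety having $\mathcal{O}_n$ as a complete local ring is neither of quotient type nor toroidal.
The ring $\mathcal{O}_n$ has no non-commutative crepant resolution.
\end{Lem}

\begin{proof}
The singular locus of $\mathcal{O}_n$ is defined by the prime $\mathfrak{p}=(p,q,z,w)$ of height $3$.
A morphism $\pi$ as above is \'etale in codimension $1$.
Purity holds for regular local rings and for complete intersections of dimension at least $3$
(\cite{SGA2}~X.3.4). So $\pi$ would be \'etale over the given point, and $\mathcal{O}_n$ would be
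regular, which is false.

Let $K$ be the fraction field of $\mathbf{C}[[s_0,\dots,s_{n-4}]]$ and let $K'=K(\sqrt{-s_0})$.
The ring $K'[[p,q,z,w]]/(pq-z^2-s_0w^2)$ is faithfully flat over $(\mathcal{O}_n)_{\mathfrak{p}}$.
It is a split ordinary double point of dimension $3$, so its class group is $\mathbf{Z}$.
The Galois involution of $K'/K$ exchanges the two rulings and acts on this group by $-1$.
Since $\Cl((\mathcal{O}_n)_{\mathfrak{p}})$ injects into the invariants,
$(\mathcal{O}_n)_{\mathfrak{p}}$ is factorial.

A complete intersection which is factorial in codimension at most $3$ is factorial
(\cite{SGA2}~XI.3.14). Hence $\mathcal{O}_n$ is factorial.
It is not toroidal, because a factorial toric singularity is smooth.
Finally, a $\mathbf{Q}$-factorial isolated hypersurface singularity of dimension $3$ containing a
field has no non-commutative crepant resolution (Dao \cite{Dao}~Theorem~3.1).
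We apply this to $(\mathcal{O}_n)_{\mathfrak{p}}$.
\end{proof}

We also need the Lefschetz theorem of Ravindra-Srinivas (\cite{RS}~Theorem~1):
if $Z$ is a general member of an ample and base point free linear system on a normal projective
variety $\bar Z$ of dimension at least $4$, then $\Cl(\bar Z) \to \Cl(Z)$ is an isomorphism.

An integral functor $\Phi$ between smooth projective varieties, with adjoints $\Phi^L$ and $\Phi^R$,
is {\em spherical} if the cone $C$ of $\mathrm{id} \to \Phi^R\Phi$ is an equivalence and
$\Phi^R \cong C\Phi^L$. The cone of $\Phi\Phi^R \to \mathrm{id}$, called the {\em twist}, is then an
equivalence (Rouquier, Anno-Logvinenko; see \cite{Addington}).

\section{Minimal models not connected through orbifolds}

This section contains the proofs of Theorem~\ref{main} and Corollary~\ref{question}.

Fix $n \ge 4$ and an even integer $d \ge n$.
We take coordinates $u,v,u',v'$, $x=(x_1,x_2)$, $y=(y_1,y_2)$ and $t=(t_1,\dots,t_{n-2})$ on
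$\mathbf{C}^{n+6}$, and define $V \subset \mathbf{C}^{n+6}$ by
\begin{equation}\label{equations}
uv=P:=x_1^2y_1+x_2^2y_2, \qquad u'v'=Q:=x_1y_1^2+x_2y_2^2.
\end{equation}
The torus $T=(\mathbf{C}^*)^3$ acts on $V$ with the weights given by the columns
\[
\begin{array}{rrrrrrr}
u & x_j & v & u' & y_j & v' & t_j \\ \hline
1 & 0 & -1 & -1 & 0 & 1 & 0 \\
0 & 1 & 1 & 0 & -1 & -1 & 0 \\
0 & 0 & 1 & 1 & 1 & 1 & 1
\end{array}
\]
Let $\xi=(0,0,1)$ and $T_0=\ker \xi$.
The $T_0$-weights of $u,x,v,u',y,v'$ are the consecutive vertices of a hexagon, and any two of them
which are not opposite form a basis of $\mathbf{Z}^2$.
The sum of the weights of all coordinates minus the weights of the two equations is $n\xi$.

Let $V^+$ and $V^-$ be the $T_0$-semistable loci for the characters $(2,-1)$ and $(-2,1)$.
Explicitly,
\[
V^+=\{(u,v') \ne 0,\ (u,x) \ne 0,\ (v',y) \ne 0\},
\]
and $V^-$ is its image under the involution $u \leftrightarrow v$, $u' \leftrightarrow v'$ of $V$.
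Let $V^{\circ} \subset V^+ \cap V^-$ be the complement of the six loci on which the coordinates at
two consecutive vertices vanish:
\begin{equation}\label{six}
\begin{gathered}
\{u=x=0\},\quad \{x=v=0\},\quad \{v=u'=0\},\\
\{u'=y=0\},\quad \{y=v'=0\},\quad \{v'=u=0\}.
\end{gathered}
\end{equation}

\begin{Lem}\label{affine}
(1) $V$ is a factorial complete intersection of dimension $n+4$, and $V \setminus V^{\circ}$ has
codimension $2$.

(2) $V^+$ and $V^-$ are smooth, and $T_0$ acts freely on them.
The $T_0$-orbits in $V^{\circ}$ are closed in $V$.
\end{Lem}

\begin{proof}
(1) If $D$ is a domain and $0 \ne h \in D$, then $D[a,b]/(ab-h)$ is a domain.
Since $P$ and $Q$ are distinct irreducible polynomials, the rings $\mathbf{C}[V]$,
$\mathbf{C}[V]/(u)$ and $\mathbf{C}[V]/(v')$ are domains.
After inverting the primes $u$ and $v'$ we obtain $\mathbf{C}[x,y,t,u^{\pm 1},v'^{\pm 1}]$, so
$\mathbf{C}[V]$ is factorial by Nagata's criterion.

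On $\{v'=u=0\}$ the equations become $P=Q=0$, and on $\{u=x=0\}$ they become $u'v'=0$.
Both loci have dimension $n+2$. The other four are symmetric to these.

(2) Suppose that $\lambda\, d(uv-P)+\mu\, d(u'v'-Q)=0$ at a point of $V^+$.
Then $\lambda u=\mu v'=0$.
If $\lambda \ne 0$, then $u=0$, hence $v' \ne 0$ and $\mu=0$.
The coefficients of $dy_1$ and $dy_2$ now give $x=0$, contrary to $(u,x) \ne 0$.
If $\mu \ne 0$, we obtain in the same way $v'=0$, $\lambda=0$ and $y=0$, again a contradiction.
So $V^+$ is smooth, and so is $V^-$.

At a point of $V^{\pm}$ the weights of the non-zero coordinates contain a basis of $\mathbf{Z}^2$.
At a point of $V^{\circ}$ they lie in no closed half plane. This gives the remaining assertions.
\end{proof}

Let $R=\mathbf{C}[V]^{T_0}=\bigoplus_{k \ge 0}\mathbf{C}[V]_{k\xi}$.
The invariant monomials are generated by $t_j$, $x_iy_j$, $uu'$, $vv'$, $uvy_j$ and $u'v'x_j$.
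By \eqref{equations}, the last two kinds are polynomials in the $x_iy_j$.
Thus $R$ is generated by $t_j,x_iy_j,uu'$ in degree $1$ and by $vv'$ in degree $2$.
Since $d$ is even, $R_d$ is an ample and base point free linear system on the normal
$(n+1)$-fold $\bar Z=\Proj R$.

We choose a general $G \in R_d$, and let $Z \subset \bar Z$ and $Y \subset V$ be its zero schemes.
For $\theta \in \mathbf{Z}^3$ we put
\[
X_{\theta}=\Proj \bigoplus_{k \ge 0} \mathbf{C}[Y]_{k\theta}.
\]
Then $X_{\xi}=Z$. We define
\[
X=X_{(2,-1,M)}, \qquad X'=X_{(-2,1,M)} \qquad (M \gg 0).
\]
The corresponding semistable loci $Y^{\pm}$ consist of the points of $Y \cap V^{\pm}$ where
some element of $R$ of positive degree is non-zero.
Both contain $Y^{\circ}=Y \cap V^{\circ}$. The common open subset $Y^{\circ}/T$ defines
$f: X \dashrightarrow X'$, which is a map over $Z$.

\begin{Lem}\label{models}
(1) $X$ and $X'$ are smooth projective $n$-folds, and they are small resolutions of $Z$.

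(2) The line bundles $L_{\theta}$ associated to the characters of $T$ give an isomorphism
$\mathbf{Z}^3 \cong \Pic(X)$, and $H^0(X,L_{\theta})=\mathbf{C}[Y]_{\theta}$.

(3) $K_X=L_{(d-n)\xi}$ is nef, and $X$ is a Calabi-Yau manifold if $d=n$.
The same holds for $X'$.

(4) $\Cl(Z)$ has rank $3$, while $\rho(Z)=1$.
\end{Lem}

\begin{proof}
(1) By Bertini's theorem, $Y^{\pm}$ are smooth and $Z$ is normal and irreducible.
If all elements of $R_1$ vanish at a point of $Y$, then the equation $G=0$ gives $vv'=0$ there,
so the point is not in $Y^{\pm}$.
Hence the stabilizers on $Y^{\pm}$ lie in $T_0$, and they are trivial by Lemma~\ref{affine}.
Thus $X=Y^+/T$ and $X'=Y^-/T$ are smooth.
The projective morphisms $V^{\pm}/T_0 \to \Spec R$ restrict to open immersions on $V^{\circ}/T_0$.
In particular their fibers are connected, so $X$ and $X'$ are connected.

Each component of \eqref{six} contains the $t$-space, on which $G$ is not identically zero.
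Therefore $Y \setminus Y^{\circ}$ has codimension $2$ in $Y$, and both resolutions are small.

(2) Since $Y$ is a complete intersection, regular functions on $Y^{\circ}$ extend to $Y$.
This gives the formula for $H^0$.
Since $V$ is factorial, $\Cl(\bar Z)$ is generated by the classes of characters of $T$.
By the Lefschetz theorem in \S 2, so is $\Cl(Z)=\Pic(X)$.
The weights of the coordinates span the cone
\begin{equation}\label{cone}
\Sigma=\{\theta \in \mathbf{R}^3 \mid \theta_3 \ge \max(0,-\theta_1)+\max(0,-\theta_2)\},
\end{equation}
which contains no line. If $L_{\theta}$ is trivial, then $\pm\theta \in \Sigma$, so $\theta=0$.

(3) The formula for $K_X$ is adjunction, and $L_{\xi}$ is the pull-back of an ample class on $Z$.
The resolution $V^+/T_0$ of $\Spec R$ has trivial canonical bundle.
By the Grauert-Riemenschneider theorem, $R$ has rational singularities, so $R$ and $R/(G)$ are
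Cohen-Macaulay. Hence $H^j(Z,\mathcal{O}_Z)=0$ for $0<j<n$.
If $d=n$, the same theorem applied to $X \to Z$ gives $H^j(X,\mathcal{O}_X)=H^j(Z,\mathcal{O}_Z)$.

(4) Let $G_0(t)$ be the restriction of $G$ to the $t$-space.
It is a general form in $n-2 \ge 2$ variables.
We fix a zero $t^0$ of $G_0$ with $t^0_1=1$ and $\partial G_0/\partial t_j(t^0) \ne 0$
for some $j \ge 2$. The subsets
\begin{gather*}
\{t=t^0,\ v'=1,\ y=v=u'=0,\ (u,x) \ne 0\}, \\
\{t=t^0,\ u=1,\ x=v=u'=0,\ (v',y) \ne 0\}
\end{gather*}
of $Y^+$ map onto two projective planes in $X$, both contracted to a point of $Z$.
The degrees of $L_{\theta}$ on them are $\theta_1+\theta_2$ and $-\theta_2$.
If $L_{\theta}$ comes from $Z$, then both degrees vanish and $\theta \in \mathbf{Z}\xi$.
\end{proof}

Thus $N^1(X)_{\mathbf{R}}=\mathbf{R}^3$, and the big classes form the interior of $\Sigma$.
The key point is that the singular models occupy two opposite quadrants of the
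$(\theta_1,\theta_2)$-plane, which separate $X$ from $X'$.

\begin{Lem}\label{bad}
If $\theta \in \mathbf{Z}^3$ is big and $\theta_1\theta_2>0$, then $X_{\theta}$ has a point whose
complete local ring is $\mathcal{O}_n$.
\end{Lem}

\begin{proof}
Assume first that $\theta_1,\theta_2>0$. Then $\theta_3>0$ by \eqref{cone}.
The monomial $u^{\theta_1}x_1^{\theta_2}t_1^{\theta_3}$ has weight $\theta$, and its non-vanishing
locus in $X_{\theta}$ is $\Spec (\mathbf{C}[Y][1/ux_1t_1])^T$.
The weights of $u,x_1,t_1$ form a basis of $\mathbf{Z}^3$, so this is the slice
$\{u=x_1=t_1=1\}$ of $Y$. After we eliminate $v$, it is given by
\[
u'v'=y_1^2+x_2y_2^2, \qquad G=0.
\]
It contains the point $u'=v'=y_1=y_2=x_2=0$, $t=t^0$.
At this point the equation $G=0$ can be solved for one of $t_2,\dots,t_{n-2}$.
What remains is $\mathcal{O}_n$.

If $\theta_1,\theta_2<0$, then $\theta_1+\theta_2+\theta_3>0$, and we use the monomial
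$u'^{-\theta_1}y_1^{-\theta_2}t_1^{\theta_1+\theta_2+\theta_3}$.
The slice $\{u'=y_1=t_1=1\}$ is given by $uv=x_1^2+y_2x_2^2$ and $G=0$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the map $f$ above, with $d=n$ if $n$ is even.
Consider any factorization of $f$ as in the theorem.
For each $i$ there are birational morphisms $X_i \to W_i \leftarrow X_{i+1}$, where $W_i$ is the base
of the flop or the target of the divisorial contraction.

Let $W$ be any of the $X_i$ or $W_i$, and let $\phi: X \dashrightarrow W$ be the induced map.
All steps are crepant, so a prime divisor on $W$ has discrepancy $0$ with respect to $X$.
As $X$ is smooth, it is a divisor on $X$. Thus $\phi$ is surjective in codimension $1$.
It follows that the pull-back $\phi^*$, defined through a common resolution, is injective, and that
$H^0(X,\phi^*H)=H^0(W,H)$ for every Cartier divisor $H$ on $W$.

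Let $A(W) \subset \mathbf{R}^3$ be the pull-back of the ample cone of $W$.
It is a convex set of big classes, it is open in a rational linear subspace, and
\begin{equation}\label{model}
W \cong X_{\theta} \quad \text{for all } \theta \in A(W) \cap \mathbf{Z}^3.
\end{equation}
The cone $A(W_i)$ lies in the closures of both $A(X_i)$ and $A(X_{i+1})$.
Therefore the union $A$ of all these cones is connected.

We claim that $\xi \notin A$.
Each $W$ is $\mathbf{Q}$-factorial or is the base of a flop, so the rank of $\Cl(W)$ is at most
$\rho(W)+1$. By Lemma~\ref{models}~(4), $W$ is not isomorphic to $Z=X_{\xi}$, and the claim follows
from \eqref{model}.

Hence the projection of $A$ to the $(\theta_1,\theta_2)$-plane is connected and avoids the origin.
It contains $(2,-1)$ and $(-2,1)$, which lie in different connected components of
$\{\theta_1\theta_2 \le 0\} \setminus \{0\}$.
So $A$ meets the open set $\{\theta_1\theta_2>0\}$.
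Then some $A(X_i)$ meets it too, and does so in an integral point.
By \eqref{model} and Lemma~\ref{bad}, $X_i$ has a point with complete local ring $\mathcal{O}_n$.
Lemma~\ref{ring} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{question}]
Take $n=d=4$. The semistable locus $V^+$ is the same for all characters in the open sector between
$(1,-1)$ and $(1,0)$, so these are ample over $Z$.
The two planes in the proof of Lemma~\ref{models} show that this sector is the whole relative ample
cone. The extremal ray corresponding to $\theta_2=0$ is small and $K_X$-trivial.
Its flop has ample classes with $\theta_1,\theta_2>0$.
By Lemmas~\ref{bad} and \ref{ring}, it is not of quotient type.
\end{proof}

\section{Contractions with smooth exceptional loci}

This section is devoted to Theorem~\ref{functor}, whose notation we keep.
The main input is a relative form of the Le Potier-Sommese vanishing theorem:

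\begin{Lem}\label{LePotier}
Let $\mathcal{V}$ be a $g$-ample vector bundle of rank $e$ on $E$, and let $1 \le a \le e$.
Then $R^jg_*(\omega_E \otimes \bigwedge^a\mathcal{V})=0$ for $j>e-a$.
\end{Lem}

\begin{proof}
When $W$ is a point, this is \cite{Lazarsfeld}~Theorem~7.3.5.
In general let $H$ be ample on $W$.
For $b \gg 0$ the bundle $\mathcal{V} \otimes g^*H^b$ is ample, and Serre vanishing gives
\[
H^0\Bigl(W,R^jg_*\bigl(\omega_E \otimes \textstyle\bigwedge^a\mathcal{V}\bigr) \otimes H^{ab}\Bigr)
=H^j\Bigl(E,\omega_E \otimes \textstyle\bigwedge^a(\mathcal{V} \otimes g^*H^b)\Bigr)=0.
\]
The sheaf on the left is globally generated for $b \gg 0$, so it is zero.
\end{proof}

We put $M_k=Rg_*\bigwedge^kN$. Adjunction reads $\omega_E=\omega_X|_E \otimes \det N$.
In both cases of the theorem $-K_E$ is $g$-ample, so $M_0=\mathcal{O}_W$.

\begin{Lem}\label{vanishing}
In case (a), $M_k=0$ for $1 \le k \le r$.
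In case (b), $M_k=0$ for $1 \le k \le r-1$, unless $(F,N|_F) \cong (\mathbf{P}^m,\Omega^1)$ with
$m \ge 2$.
\end{Lem}

\begin{proof}
Let $k$ be in the stated range. We bound the degrees of $M_k$ from both sides. We have
\[
\textstyle\bigwedge^kN \cong \omega_E \otimes \bigwedge^{r-k}N^* \otimes \omega_X^{-1}|_E.
\]
In case (a) this is a direct summand of
$\omega_E \otimes \bigwedge^{r-k+1}(N^* \oplus \omega_X^{-1}|_E)$.
In case (b) the last factor comes from $W$, and $r-k \ge 1$.
In either case Lemma~\ref{LePotier} shows that $M_k$ lies in degrees $\le k$.

On the other hand, Grothendieck duality gives
\[
M_k \cong R\mathcal{H}om\bigl(Rg_*(\omega_E \otimes \textstyle\bigwedge^kN^*),
\omega_W^{\bullet}\bigr)[-\dim E].
\]
The first argument lies in degrees $\le r-k$ by Lemma~\ref{LePotier}.
The lowest cohomology sheaf of the dualizing complex $\omega_W^{\bullet}$ is the torsion free sheaf
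$\omega_W$, in degree $-\dim W$.
Hence $M_k$ lies in degrees $\ge k+m-r$, and its cohomology sheaf in degree $k+m-r$ is torsion free.

If $m>r$, the two bounds give $M_k=0$.
If $m=r$, then $M_k[k]$ is a torsion free sheaf, so it suffices to show that
$H^*(F,\bigwedge^kN|_F)=0$.

In case (a), $(N^* \oplus \omega_X^{-1})|_F$ is an ample bundle of rank $r+1$ with determinant
$-K_F$. By Mori's theorem, $F$ contains a rational curve of anticanonical degree at most $m+1$.
Therefore $r \le m$.
If $r=m$, then $F=\mathbf{P}^m$ and this bundle is $\mathcal{O}(1)^{m+1}$ (Ye-Zhang \cite{YZ}).
So $\bigwedge^kN|_F$ is a sum of copies of $\mathcal{O}(-k)$, which has no cohomology for
$1 \le k \le m$.

In case (b) with $m=r \ge 2$, the bundle $N^*|_F$ is ample of rank $m$ with determinant $-K_F$.
By Peternell (\cite{Peternell}), the pair $(F,N^*|_F)$ is one of
\[
(\mathbf{P}^m,T_{\mathbf{P}^m}), \qquad
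(\mathbf{P}^m,\mathcal{O}(2) \oplus \mathcal{O}(1)^{m-1}), \qquad
(Q^m,\mathcal{O}(1)^m),
\]
where $Q^m$ is a smooth quadric. The first pair is the exception.
For $1 \le k \le m-1$, the bundle $\bigwedge^kN|_F$ is a sum of line bundles $\mathcal{O}(-j)$ with
$1 \le j \le m$ for the second pair, and with $1 \le j \le m-1$ for the third.
These have no cohomology. If $r=1$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{functor}]
The right adjoint of $\Phi$ is $\Phi^R=Rg_*i^!$.
By the local Koszul resolutions of $\mathcal{O}_E$, the functor $i^!i_*$ has a kernel on $E \times E$
whose cohomology sheaf in degree $k$ is $\Delta_*\bigwedge^kN$, for $0 \le k \le r$.
Pushing forward by $g \times g$, we see that $\Phi^R\Phi$ has a filtration with graded pieces
$-\otimes^L M_k[-k]$. The piece $k=0$ is the unit of adjunction.

(a) By Lemma~\ref{vanishing} the unit is an isomorphism, so $\Phi$ is fully faithful.
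If $W$ is smooth, then $\Phi$ has both adjoints on the bounded derived categories, so its image is
admissible. The image is non-zero, and it is a proper subcategory because its objects are supported
on $E$.

(b) Assume that we are not in the exceptional case.
Duality applied to $M_0=\mathcal{O}_W$ gives $Rg_*\omega_E=\omega_W[-m]$, hence
$M_r=\omega_W \otimes L^{-1}[-m]$.
By Lemma~\ref{vanishing}, the cone of the unit is the equivalence
\[
C=-\otimes \omega_W \otimes L^{-1}[-m-r].
\]
Let $S_X$ and $S_W$ be the Serre functors. Since $\omega_X|_E=g^*L$, we have
\[
\Phi^L \cong S_W^{-1}\Phi^RS_X \cong \Phi^R(-) \otimes L \otimes \omega_W^{-1}[m+r].
\]
Thus $C\Phi^L \cong \Phi^R$, and $\Phi$ is spherical.
\end{proof}

\end{document}
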